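# Lotka–Volterra systems with nonlocal diffusion and free boundaries: convergence without weak interaction and exact acceleration rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free boundary system of Du, Wang and Zhao and its $n$-species version. We prove the spreading–vanishing dichotomy without assuming positive kernels, as they conjectured. We determine the limit of spreading solutions for all predator–prey coefficients, for all monostable competition coefficients, and for nondegenerate diagonally stable systems of any size. No moment condition on the kernels is needed. We also obtain a criterion for accelerated spreading and exact asymptotics for the accelerating fronts.

## 1. Introduction and results

Let $F_i(v)=a_i-\sum_{j=1}^n b_{ij}v_j$ and $\Phi_i(r)=\int_r^\infty J_i$. For constants $d_i,\mu_i,h_0>0$ consider

$$
\begin{cases}
\partial_tu_i=d_i(J_i*u_i-u_i)+u_iF_i(u), & g(t)<x<h(t),\\
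u_i(t,x)=0,& x\notin(g(t),h(t)),\\
h'(t)=\sum_i\mu_i\int u_i(t,x)\,\Phi_i(h(t)-x)\,dx,\\
g'(t)=-\sum_i\mu_i\int u_i(t,x)\,\Phi_i(x-g(t))\,dx,
\end{cases}\tag{1}
$$

with $h(0)=-g(0)=h_0$. The initial functions are continuous, positive in $(-h_0,h_0)$ and zero elsewhere. We write $\ell=h-g$ and always assume:

- **(J)** Each $J_i$ is continuous, bounded, even and nonnegative, with $J_i(0)>0$ and $\int J_i=1$.
- **(A)** $\max_i a_i>0$, and there are $\gamma_i,\kappa>0$ with $\sum_{i,j}\gamma_ib_{ij}v_iv_j\ge\kappa|v|^2$ for all $v\in[0,\infty)^n$.

The two models of [1] have $n=2$, positive constants $a_i,b_i,c_i$, $F_1=a_1-b_1v_1-c_1v_2$, and

$$
\textbf{(C)}\quad F_2=a_2-b_2v_2-c_2v_1,\qquad\qquad \textbf{(P)}\quad F_2=a_2-b_2v_2+c_2v_1 .
$$

Both satisfy (A) with $\gamma=(c_2,c_1)$. Put $k_1=a_2c_1/(a_1b_2)$ and $k_2=a_1c_2/(a_2b_1)$.

### Previous results

Du, Wang and Zhao [1] proved a spreading–vanishing dichotomy for (C) and (P) when $J_i>0$ everywhere, and conjectured that this assumption is unnecessary. They found the locally uniform limit of spreading solutions in two cases: (C) with $k_1,k_2<1$, and (P) under the weak predation condition $k_1+c_1c_2/(b_1b_2)<1$. They left the other cases open. A one-sided version of (P) is studied in [3], with the same positivity assumption in the vanishing result.

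Du, Ni and Shi [4] treat a different competition model, in which one species occupies the whole line. Without positivity of the kernels, they prove vanishing in $L^1$, and uniform vanishing under a parameter restriction. They also find the limit when a superior invader spreads, and leave acceleration open. In their model spreading can be one-sided [5].

For one species, the speed is finite exactly when $J$ has a finite first moment [6]. Du and Ni found the order of acceleration [7], and then its exact constant for kernels with prescribed tail asymptotics such as $J\sim\lambda|x|^{-\alpha}$ [8]. Cooperative systems are treated in [9]. These works rely on comparison principles. I know of no exact acceleration rate for (C) or (P).

### New results

Let $\mathcal E_i(\psi)=d_i\int\psi(\psi-J_i*\psi)$ and

$$\Lambda_i(l)=a_i-\inf\{\mathcal E_i(\psi):\psi\in L^2(0,l),\ \|\psi\|_2=1\}.$$

This is the principal eigenvalue of the linearization at zero on $(0,l)$. By [2, Proposition 3.4] it is continuous and strictly increasing in $l$, with limits $a_i-d_i$ at $0$ and $a_i$ at $\infty$. Hence

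$$\ell_*=\inf\{l>0:\max_i\Lambda_i(l)>0\}$$

is finite, and it is zero exactly when some $a_i\ge d_i$.

**Theorem 1.** *Exactly one of the following holds.*

- *Spreading: $h(t)\to\infty$ and $g(t)\to-\infty$.*
- *Vanishing: $\ell(\infty)\le\ell_*$ and $\|u(t,\cdot)\|_\infty\to0$.*

*Spreading occurs if $2h_0\ge\ell_*$ or if $\sum\mu_i$ is large. For (C) and (P), vanishing occurs if $2h_0<\ell_*$ and $\mu_1+\mu_2$ is small.*

We call the system **monostable with limit $u^*$** if it appears in the following table or satisfies (V) below.

| Model | Condition | $u^*$ |
|---|---|---|
| (P) | $k_1<1$ | $(a_1b_2-a_2c_1,\ a_2b_1+a_1c_2)/(b_1b_2+c_1c_2)$ |
| (P) | $k_1\ge1$ | $(0,\ a_2/b_2)$ |
| (C) | $k_1,k_2<1$ | $(a_1b_2-a_2c_1,\ a_2b_1-a_1c_2)/(b_1b_2-c_1c_2)$ |
| (C) | $k_1<1\le k_2$ | $(a_1/b_1,\ 0)$ |
| (C) | $k_2<1\le k_1$ | $(0,\ a_2/b_2)$ |

**(V)** The number $n$ is arbitrary, and the inequality in (A) holds for all $v\in\mathbb R^n$. The point $u^*\ge0$ satisfies $F_i(u^*)=0$ if $u_i^*>0$, and $F_i(u^*)<0$ if $u_i^*=0$.

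Rows 1 and 3, the *coexistence cases*, satisfy (V) with $\gamma=(c_2,c_1)$. Write $S=\{i:u_i^*>0\}$. This set is nonempty because some $a_i>0$.

**Theorem 2.** *If the system is monostable and spreading occurs, then there is $c>0$ such that*

$$\lim_{t\to\infty}\ \sup_{|x|\le ct}|u(t,x)-u^*|=0 .$$

This settles the limit for (P) completely. The comparison iteration of [1] has contraction factor $c_1c_2/(b_1b_2)$, whereas this ratio is arbitrary here.

For the spreading rate, put

$$m_i(r)=\int_0^r\Phi_i,\qquad m=\sum_i m_i,\qquad \tau(r)=\int_0^r\frac{ds}{1+m(s)},\qquad \chi_i(r)=\int_r^{2r}J_i .$$

Note that $m_i(\infty)=\int_0^\infty xJ_i(x)\,dx$. When $m(\infty)=\infty$, we say that species $i$

- **keeps up** if $\chi_i(r)>0$ for large $r$ and $\frac{m(r)}r\log\frac1{\chi_i(r)}\to0$ as $r\to\infty$;
- **lags** if $\int J_i(x)e^{A\tau(|x|)}dx<\infty$ for every $A>0$.

**Theorem 3.** *Suppose the system is monostable and spreading occurs.*

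*(i) If $m(\infty)<\infty$, then $ct\le h(t),-g(t)\le Ct$ for large $t$, with $c,C>0$. For (C) and (P), if $m_i(\infty)=\infty$ for some $i\in S$, then $h(t)/t\to\infty$ and $-g(t)/t\to\infty$.*

*(ii) If $m(\infty)=\infty$ and every $i\in S$ keeps up, then both $h'(t)$ and $-g'(t)$ equal*

$$\sum_i\mu_iu_i^*\,m_i(\ell(t))+o\big(m(\ell(t))\big).$$

*(iii) For (C) and (P) with $m(\infty)=\infty$, suppose that $i\in S$ keeps up and the other species lags. Then*

$$h'(t)\sim-g'(t)\sim\mu_i\frac{a_i}{b_i}\,m_i(\ell(t)).$$

Thus in the coexistence cases the fronts grow linearly if and only if both first moments are finite.

All species keep up if $|x|^{-N}\le J_i(x)\le|x|^{-1-s}$ for all $i$ and large $|x|$, with some $N,s>0$. No tail limit is required, so (ii) covers kernels beyond [8] even for the scalar logistic equation.

**Corollary 4.** *In either coexistence case, let $\{i,j\}=\{1,2\}$ and suppose $|x|^\alpha J_i(x)\to\lambda_i>0$, where $1<\alpha\le2$. Assume one of the following.*

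*(a) $|x|^\alpha J_j(x)\to\lambda_j\in[0,\infty)$, and $J_j(x)\ge e^{-|x|^\beta}$ for large $|x|$, with $0<\beta<\alpha-1$. Put $\Theta=\mu_1\lambda_1u_1^*+\mu_2\lambda_2u_2^*$.*

*(b) $J_j(x)\le e^{-|x|^\beta}$ for large $|x|$, with $\beta>\alpha-1$. Put $\Theta=\mu_i\lambda_ia_i/b_i$.*

*Then every spreading solution satisfies*

$$h(t)\sim-g(t)\sim\begin{cases}\Big(\dfrac{2^{2-\alpha}}{2-\alpha}\,\Theta t\Big)^{1/(\alpha-1)},&1<\alpha<2,\\[2mm] \Theta\, t\log t,&\alpha=2.\end{cases}$$

So a species with negligible flux can still change the leading constant, and $\beta=\alpha-1$ is the sharp threshold for this.

Section 7 shows that convergence to a constant can fail for (C) with $k_1,k_2>1$. We do not classify the limits in that regime, treat (C) with $\min(k_1,k_2)=1$, or identify the speed when it is finite.

The main tools are two local estimates that need no compactness: a persistence estimate with logarithmic recovery time (Proposition 9), and a pointwise entropy estimate (Lemma 12). Lack of compactness is a recognized obstacle for nonlocal predator–prey systems; see [10]. The entropy is that of Volterra and Goh [11]. It was used with spatial weights for local diffusion in [12]. Proposition 9 adapts the idea of average Lyapunov functions [13].

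## 2. Preliminaries

Let $D=\{(t,x):t\ge0,\ g(t)<x<h(t)\}$. A solution has $g,h\in C^1$, $u\ge0$ continuous, and $\partial_tu$ continuous in $D$. Fix $\sigma\in(0,h_0)$ and $j_0>0$ such that every $J_i\ge j_0$ on $[-3\sigma,3\sigma]$.

For (C) and (P), the next lemma is [1, Theorem 2.1].

**Lemma 5.** *Problem (1) has a unique global solution. It satisfies $h'>0>g'$ and $0<u_i\le M$ in $D$, with $M$ independent of $\mu_1,\dots,\mu_n$.*

*Proof.* Put $z=\sum\gamma_iu_i$ and $C=\sum d_i+\max a_i$. For any solution, (A) gives

$$\partial_tz\le C\|z(t,\cdot)\|_\infty-\kappa|\gamma|^{-2}z^2\quad\text{in }D .$$

Fix $Z>\max\{\|z(0,\cdot)\|_\infty,\ C|\gamma|^2/\kappa\}$. At a first point where $z=Z$ we would have $\partial_tz<0$, which is impossible. Hence $u_i<M:=Z/\min\gamma_i$.

Let $\pi:\mathbb R^n\to[0,M]^n$ be coordinatewise truncation. Consider

$$\partial_tu_i=\mathbf 1_{(g,h)}\,d_iJ_i*\pi_i(u)+\pi_i(u)\big(F_i(\pi(u))-d_i\big),$$

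together with the equations for $g,h$ with $u$ replaced by $\pi(u)$. This is an ODE in $L^1(\mathbb R)^n\times\mathbb R^2$. Its right side has linear growth. It is Lipschitz on bounded sets, because $0\le J_i*\pi_i(u)\le M$ and $\Phi_i$ is Lipschitz. So it has a unique global solution, and $h'\ge0\ge g'$.

The functions $J_i*\pi_i(u)$ are continuous. Treating them as given, solve the displayed equation for each fixed $x$. By Gronwall's inequality this gives a representative of $u$. It is nonnegative and vanishes outside $D$.

Positivity at a point persists in time. If $u_i(s,\cdot)>0$ on an interval, then at all later times $u_i>0$ on the $\sigma$-neighbourhood of that interval within $(g(s),h(s))$. Thus $u_i>0$ in $D$, and $h'>0>g'$. The time $t_x$ at which $x$ enters the habitat is therefore continuous in $x$, so $u$ is continuous.

The first-contact argument above shows that the truncation is never active. Every solution of (1) solves the truncated problem, which gives uniqueness. ∎

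Fix $K$ with $d_i+|F_i|\le K$ on $[0,M]^n$. Then $\partial_tu$ is bounded, and

$$\partial_tu_i\ge d_iJ_i*u_i-Ku_i\quad\text{in }D. \tag{2}$$

In particular, for $(t,x)\in D$,

$$u_i(t+1,x)\ge d_ie^{-K}\min_{t\le s\le t+1}(J_i*u_i)(s,x). \tag{3}$$

**Lemma 6.** *For each $R>0$ there is $c_R>0$ such that every compact interval $I\subset(g(t),h(t))$ of length $2R$ satisfies*

$$\min_Iu_i(t+1,\cdot)\ge c_R\int_Iu_i(t,y)\,dy .$$

*Proof.* Let $\mathcal Jw(x)=\int_IJ_i(x-y)w(y)\,dy$. Iterating the integrated form of (2) gives, for every $k$,

$$u_i(t+1,\cdot)\ge e^{-K}\frac{d_i^k}{k!}\mathcal J^ku_i(t,\cdot)\quad\text{on }I.$$

If $k\sigma\ge2R$, the kernel of $\mathcal J^k$ is continuous and positive on $I\times I$. Its minimum does not depend on the position of $I$. ∎

The next lemma is a form of the Picone inequality.

**Lemma 7.** *If $\psi\in C_c((g(t),h(t)))$, then*

$$\frac d{dt}\int\psi^2\log u_i\ge-\mathcal E_i(\psi)+\int\psi^2F_i(u).$$

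*Proof.* Restrict both variables to the support of $\psi$ and symmetrize:

$$\int\psi^2\frac{J_i*u_i}{u_i}\ge\frac12\iint J_i(x-y)\Big[\psi(x)^2\frac{u_i(y)}{u_i(x)}+\psi(y)^2\frac{u_i(x)}{u_i(y)}\Big]\ge\int\psi\,J_i*\psi .$$

Now divide the equation by $u_i$ and integrate against $\psi^2$. ∎

**Lemma 8.** *There is $c_0\in(0,1]$, independent of the $\mu_j$, with the following property. Let $\eta>0$ and $T\ge(\mu_ij_0\sigma\eta)^{-1}$. If $u_i\ge\eta$ on $[t,t+T+1]\times[X-\sigma,X]$, then $u_i(t+T+1,\cdot)\ge c_0\eta$ on $[X,X+\sigma]$. The reflected statement also holds.*

*Proof.* We have $h(t)>X$. While $h\le X+\sigma$,

$$h'\ge\mu_i\eta\sigma\Phi_i(2\sigma)\ge\mu_i\eta j_0\sigma^2 .$$

Hence $h(t+T)>X+\sigma$. On $[X,X+\sigma]$ we have $J_i*u_i\ge j_0\sigma\eta$, and (3) applies. ∎

## 3. Proof of Theorem 1

Let $g_\infty,h_\infty$ be the limits of $g,h$. Suppose one of them is finite; by symmetry, say $h_\infty<\infty$.

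**Step 1: decay almost everywhere.** Put $U_i(x)=\int_0^\infty u_i(t,x)\,dt$. Integrating the equation for $h$ gives

$$\mu_i\int U_i(x)\Phi_i(h_\infty-x)\,dx\le h_\infty-h_0 .$$

So $U_i<\infty$ a.e. in $(h_\infty-\sigma,h_\infty)$.

If $x\in(g_\infty,h_\infty)$ and $U_i(x)<\infty$, then (2) yields

$$d_i\int_{t_x}^\infty(J_i*u_i)(t,x)\,dt\le M+KU_i(x).$$

Thus $(J_i*U_i)(x)<\infty$, and so $U_i<\infty$ a.e. in $(x-\sigma,x+\sigma)$. Repeating this, $U_i<\infty$ a.e. in $(g_\infty,h_\infty)$. Since $u_i$ is Lipschitz in $t$, we get $u(t,x)\to0$ for a.e. $x$.

**Step 2: the length bound.** Let $\psi\in C_c((g_\infty,h_\infty))$ with $\|\psi\|_2=1$. Lemma 7 and dominated convergence give

$$\liminf_{t\to\infty}\frac d{dt}\int\psi^2\log u_i\ge a_i-\mathcal E_i(\psi).$$

The integral is at most $\log M$, so $a_i\le\mathcal E_i(\psi)$. By density, $\Lambda_i(l)\le0$ for all $i$ and all finite $l\le\ell(\infty)$. Hence $\ell(\infty)\le\ell_*$. In particular $\ell_*>0$, so $a_i<d_i$ for all $i$.

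**Step 3: uniform decay.** The habitat is bounded, so $\|u_i(t,\cdot)\|_1\to0$, and hence $\|J_i*u_i\|_\infty\to0$. By (A), $z=\sum\gamma_iu_i$ satisfies

$$\partial_tz\le o(1)-\min_i(d_i-a_i)\,z$$

uniformly in $x$. Therefore $\|z(t,\cdot)\|_\infty\to0$. This proves the dichotomy. Since $\ell'>0$, spreading occurs if $2h_0\ge\ell_*$.

**Step 4: large $\mu_i$.** Let $\eta_0=\min_{[-\sigma,0]}u_i(0,\cdot)$ and $\eta_k=(c_0e^{-2K})^k\eta_0$. Choose an integer $N>\ell_*/\sigma$, and suppose $\mu_i\ge e^{2K}/(j_0\sigma\eta_N)$. By induction, (2) and Lemma 8 with $T=1$ give $u_i(2k,\cdot)\ge\eta_k$ on $[(k-1)\sigma,k\sigma]$ for $k\le N$. Thus $h(2N)>\ell_*$, and spreading occurs.

**Step 5: small $\mu_1+\mu_2$ for (C) and (P).** Fix $l\in(2h_0,\ell_*)$ and put $\rho=-\max_i\Lambda_i(l)>0$. While $\ell(t)\le l$, multiplying the equations by $u_i$ and integrating gives

$$\frac d{dt}\|u_1\|_2\le-\rho\|u_1\|_2,\qquad\frac d{dt}\|u_2\|_2\le-\rho\|u_2\|_2+c_2M\|u_1\|_2 .$$

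Also $\ell'\le\sqrt l\sum\mu_i\|u_i\|_2$. Hence $\ell(t)\le2h_0+C(\mu_1+\mu_2)$, with $C$ independent of $t$ and of the $\mu_i$. If $\mu_1+\mu_2$ is small, $\ell$ never reaches $l$. ∎

## 4. Local persistence

Call a nonempty set $P\subset\{1,\dots,n\}$ **persistent** if there are $p_i>0$ for $i\in P$, and $q_1,\dots,q_n\ge0$, such that

$$G(v):=\sum_{i\in P}p_iF_i(v)-\sum_jq_jv_jF_j(v)>0\quad\text{whenever }v\ge0\text{ and }\min_{i\in P}v_i=0 .$$

**Proposition 9.** *Let $P$ be persistent. There are $R_0,\delta,C_1>0$ with the following property. Let $I$ be a compact interval of length at least $2R_0$, and let $0<\eta\le1$. If $u_i(t_0,\cdot)\ge\eta$ on $I$ for all $i\in P$, then*

$$u_i(t,x)\ge\delta\qquad\text{for } i\in P,\quad x\in I,\quad t\ge t_0+C_1\big(1+\log\tfrac1\eta\big).$$

*Proof.* By compactness and Lipschitz continuity, there are $\beta,B>0$ with

$$G(v)\ge3\beta-B\min_{i\in P}v_i\quad\text{on }[0,M]^n .$$

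Fix $\psi_1\in C_c((-1,1))$ with $\|\psi_1\|_2=1$, and let $\psi(x)=R^{-1/2}\psi_1((x-x_0)/R)$. As $R\to\infty$, dominated convergence gives

$$\mathcal E_i(\psi)=\frac{d_i}2\int J_i(y)\,\|\psi_1-\psi_1(\cdot+y/R)\|_2^2\,dy\to0,$$

$$\|J_j*\psi^2-\psi^2\|_1\le\int J_j(y)\,\|\psi_1^2-\psi_1^2(\cdot+y/R)\|_1\,dy\to0 .$$

Choose $R=R_0\ge\sigma$ so large that

$$\sum_{i\in P}p_i\mathcal E_i(\psi)+M\sum_jq_jd_j\|J_j*\psi^2-\psi^2\|_1\le\beta .$$

It suffices to treat $I=[x_0-R_0,x_0+R_0]$, since longer intervals are unions of such intervals. The hypothesis forces $I\subset(g(t_0),h(t_0))$. For $t\ge t_0$ set

$$W(t)=\int\psi^2\Big[\sum_{i\in P}p_i\log\frac M{u_i}+\sum_jq_ju_j\Big]dx .$$

This is a $C^1$ function, all its terms are nonnegative, and $W(t_0)\le C(1+\log\frac1\eta)$. By Lemma 7,

$$W'\le\beta-\int\psi^2G(u)\le-2\beta+B\min_{i\in P}\int\psi^2u_i. \tag{4}$$

In particular $W'\le BM$ at all times.

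Call a time $s$ *good* if $W'(s)\ge-\beta$. At a good time, (4) gives $\int\psi^2u_i\ge\beta/B$ for all $i\in P$. Lemma 6 then gives $W(s+1)\le C_2$, where $C_2$ is independent of $\eta,t_0,x_0$.

Since $W\ge0$, there is a good time $t_1\le t_0+1+W(t_0)/\beta$. For $t\ge t_1+1$, let $s$ be the last good time in $[t_1,t-1]$. Then $W'<0$ on $(s,t-1]$, so

$$W(t)\le W(s+1)+BM\le C_3:=C_2+BM .$$

Jensen's inequality gives $\int\psi^2u_i(t,\cdot)\ge Me^{-C_3/p_i}$ for $i\in P$. Applying Lemma 6 again gives $u_i\ge\delta$ on $I$ for all $t\ge t_1+2$. ∎

**Lemma 10.** *In every monostable case, $S$ is persistent. In the cases of the table, $\{i\}$ is also persistent for each $i\in S$.*

*Proof.* Under (V), expand $F_i$ about $u^*$. For $v\ge0$ and some $\kappa'>0$ this gives

$$\sum_i\gamma_i(v_i-u_i^*)F_i(v)\le-\kappa'\Big(|v-u^*|^2+\sum_{i\notin S}v_i\Big). \tag{5}$$

So $S$ is persistent, with $p_i=\gamma_iu_i^*$ and $q_j=\gamma_j$.

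Now consider the table, with $i\in S$ and $j$ the other index. If $i$ is the predator, take $G=F_2$, which is at least $a_2$ when $v_2=0$. Otherwise $k_i<1$, and we take $G=F_i-(c_i/a_j)v_jF_j$. At $v_i=0$,

$$G=a_i(1-k_i)+\frac{c_ib_j}{a_j}\Big(v_j-\frac{a_j}{b_j}\Big)^2>0 .$$

Finally, each row of the table either satisfies (V) or has $|S|=1$. ∎

Suppose spreading occurs and $P$ is persistent. Define the *occupied set*

$$O(t)=\{x:\ u_i(s,x)\ge\delta\text{ for all }s\ge t\text{ and }i\in P\}.$$

It is closed, lies in $(g(t),h(t))$, and increases with $t$. By Proposition 9, it eventually contains any given compact interval. For large $t$, let $[Y(t),X(t)]$ be its component containing $0$, and put $L=X-Y$.

**Lemma 11.** *There is $c>0$ such that $X(t),-Y(t)\ge2ct$ for large $t$.*

*Proof.* By Lemma 8 there is a fixed $T$ such that, for all large $t$ and all $i\in P$, we have $u_i(t+T,\cdot)\ge c_0\delta$ on $[Y(t)-\sigma,X(t)+\sigma]$. By Proposition 9, this interval lies in $O(t+T')$ for a fixed $T'$. Iterate. ∎

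## 5. Local relaxation and proof of Theorem 2

Write $Q_R(t,x)=[t-R,t]\times[x-R,x+R]$.

**Lemma 12.** *Let $H_i\in C^1([0,M])$ be convex and nonnegative. Suppose that, for some $\rho>0$ and some $\mathcal K\subset[0,M]^n$,*

$$\sum_iH_i'(v_i)\,v_iF_i(v)\le-\rho\sum_iH_i(v_i)\qquad(v\in\mathcal K). \tag{6}$$

*Then there is a function $\omega$, with $\omega(R)\to0$ as $R\to\infty$, such that*

$$\sum_iH_i(u_i(t,x))\le\omega(R)$$

*whenever $Q_R(t,x)\subset D$ and $u\in\mathcal K$ on $Q_R(t,x)$.*

*Proof.* We build one weight that suits all the kernels and has an atom at the point of interest. Let $\theta=\rho/(2\max d_i)$, and define the finite even measures

$$\nu_i=\sum_{k\ge0}(1+\theta)^{-k}J_i^{*k},\qquad\nu=\nu_1*\cdots*\nu_n,$$

where $J_i^{*0}$ is the unit mass at $0$. Then $J_i*\nu_i\le(1+\theta)\nu_i$. Since convolution is commutative,

$$J_i*\nu\le(1+\theta)\nu\quad\text{for every }i,\qquad\nu(\{0\})\ge1 .$$

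Translate so that $x=0$. Put $I=[-R,R]$, $e_i=H_i(u_i)$ and $A=\max_i\|H_i\|_\infty$. Convexity gives

$$H_i'(u_i)(J_i*u_i-u_i)\le J_i*e_i-e_i .$$

Moreover,

$$\int_IJ_i*e_i\,d\nu\le\int_{\mathbb R}e_i\,d(J_i*\nu)\le(1+\theta)\Big(\int_Ie_i\,d\nu+A\,\nu(I^c)\Big).$$

Therefore $E(s)=\sum_i\int_Ie_i(s,\cdot)\,d\nu$ satisfies $E'\le-\frac\rho2E+C\nu(I^c)$ on $[t-R,t]$. It follows that

$$\sum_ie_i(t,0)\le E(t)\le nA\,\nu(\mathbb R)e^{-\rho R/2}+\frac{2C}\rho\,\nu(I^c).$$

The right side tends to $0$ as $R\to\infty$. ∎

For $\Omega\subset D$, let $\Omega_R=\{(t,x):Q_R(t,x)\subset\Omega\}$. Assume these sets are all nonempty, and put

$$\overline u_i=\lim_{R\to\infty}\sup_{\Omega_R}u_i,\qquad\underline u_i=\lim_{R\to\infty}\inf_{\Omega_R}u_i .$$

**Proposition 13.**

*(a) For (C) and (P), let $\{i,j\}=\{1,2\}$. If $\inf_\Omega u_i>0$ and $\overline u_j=0$, then $\underline u_i=\overline u_i=a_i/b_i$.*

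*(b) If the system is monostable and $\inf_\Omega u_i>0$ for all $i\in S$, then $\sup_{\Omega_R}|u-u^*|\to0$ as $R\to\infty$.*

*Proof.* For (C) and (P), write $F_i=b_i(\varphi_i(v_j)-v_i)$. Let $\varphi_i^-$ and $\varphi_i^+$ be the minimum and maximum of $\varphi_i$ on $[\underline u_j,\overline u_j]$. We claim that

$$\overline u_i\le\max(\varphi_i^+,0),\qquad\text{and}\qquad\underline u_i\ge\varphi_i^-\ \text{ if }\inf_\Omega u_i>0. \tag{7}$$

Take $k>\max(\varphi_i^+,0)$. Then $\varphi_i(u_j)\le k$ on $\Omega_{R'}$ for some $R'$. On the set $\{\varphi_i(v_j)\le k\}$, inequality (6) holds with $H_i(s)=(s-k)_+^2$, $H_j=0$ and $\rho=2b_ik$. If $(t,x)\in\Omega_{R+R'}$, then $Q_R(t,x)\subset\Omega_{R'}$. So Lemma 12 gives $\overline u_i\le k$.

For the second claim take $k<\varphi_i^-$ and $\eta=\inf_\Omega u_i$. Argue in the same way on $\{\varphi_i(v_j)\ge k,\ v_i\ge\eta\}$, with $H_i(s)=(k-s)_+^2$ and $\rho=2b_i\eta$. This proves (7), and (a) follows at once.

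For (b), there are three cases.

*Case (V).* Choose $\eta>0$ smaller than $u_i^*$ and $\inf_\Omega u_i$ for every $i\in S$. For $i\in S$, put

$$H_i(s)=\gamma_i\Big(s-u_i^*-u_i^*\log\frac s{u_i^*}\Big)\qquad(s\ge\eta),$$

and extend $H_i$ to $[0,\eta]$ by its tangent line. For $i\notin S$, put $H_i(s)=\gamma_is$. These functions are convex and nonnegative.

On $\mathcal K=\{v_i\ge\eta\text{ for all }i\in S\}$ we have $H_i'(v_i)v_i=\gamma_i(v_i-u_i^*)$ for all $i$, and $H_i(v_i)\le C(v_i-u_i^*)^2$ for $i\in S$. Thus (5) implies (6), and Lemma 12 gives the result.

*Case (P) with $k_1\ge1$.* By (7), $\underline u_2\ge a_2/b_2$, and then $\overline u_1=0$. Apply (a).

*Case (C) with $k_1<1\le k_2$* (the last row is symmetric). Put $\xi=b_1\underline u_1/a_1$ and $\zeta=b_2\overline u_2/a_2$. By (7), $\xi\ge1-k_1\zeta$ and

$$\zeta\le(1-k_2\xi)_+\le(1-\xi)_+\le k_1\zeta .$$

Hence $\zeta=0$. Apply (a). ∎

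**Proof of Theorem 2.** Take $P=S$. For a fixed large $t_*$, put

$$\Omega=\{(t,x):t\ge t_*,\ Y(t)\le x\le X(t)\}. \tag{8}$$

By Lemma 11, for each $R$ and all large $t$, every point $(t,x)$ with $|x|\le ct$ lies in $\Omega_R$. Apply Proposition 13(b). ∎

## 6. Spreading rates

Each $m_i$ is concave and nondecreasing with $m_i(0)=0$, and hence subadditive. Also $m_i(r)=o(r)$ and $r\Phi_i(r)\le m_i(r)$. Since $\Phi_i$ is nonincreasing, every measurable $E\subset(g,h)$ satisfies

$$\int_E\Phi_i(h-x)\,dx\le m_i(|E|), \tag{9}$$

with equality for $E=(g,h)$. The same holds at the left front. In particular, for some $C_0$,

$$\ell'\le C_0\,m(\ell),\qquad\frac d{dt}\tau(\ell(t))\le C_0. \tag{10}$$

### Proof of Theorem 3(i)

The first assertion follows from (10) and Lemma 11.

For the second, take $P=\{i\}$ and fix $r\ge1$. Since $\int_0^\infty\Phi_i=\infty$ and $L(t)\to\infty$, for all large $t$ we have

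$$\mu_i\delta\int_r^{r+L(t)}\Phi_i\ge r,\qquad\int_r^{L(t)}J_i\ge\tfrac12\Phi_i(r)>0 .$$

By the first inequality, $h'(s)\ge r$ for $s\ge t$ as long as $h(s)\le X(t)+r$. So $h(t+1)>X(t)+r$.

By the second, $J_i*u_i\ge\delta\Phi_i(r)/2$ on $[X(t),X(t)+r]$ from time $t$ on. Now (3) and Proposition 9 give

$$X\Big(t+C\big(1+\log\tfrac1{\Phi_i(r)}\big)\Big)\ge X(t)+r,$$

with $C$ independent of $r$. Hence

$$\liminf_{t\to\infty}\frac{h(t)}t\ge\frac r{C\big(1+\log(1/\Phi_i(r))\big)} .$$

The right side is unbounded in $r$, since otherwise $\Phi_i$ would decay exponentially. The left front is treated in the same way. ∎

### The occupied interval catches up with the fronts

From now on $m(\infty)=\infty$, so $m$ is strictly increasing.

**Lemma 14.** *Let $P$ be persistent, and suppose every $i\in P$ keeps up. Then the gap $w=\ell-L$ satisfies $m(w(t))=o(m(\ell(t)))$.*

*Proof.* Let $t$ and $r$ be large, with $2r\le L(t)$ and $w(t)>2r$. One of the two end gaps exceeds $r$; say $h(t)>X(t)+r$. For $x\in[X(t),X(t)+r]$, $s\ge t$ and $i\in P$,

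$$(J_i*u_i)(s,x)\ge\delta\int_{x-X(t)}^{x-Y(t)}J_i\ge\delta\chi_i(r).$$

Put $T(r)=C\big(1+\max_{i\in P}\log(1/\chi_i(r))\big)$, with a suitable constant $C\ge1$. By (3) and Proposition 9,

$$2r\le L(t)\ \text{ and }\ w(t)>2r\quad\Longrightarrow\quad L(t+T(r))\ge L(t)+r. \tag{11}$$

Since the species in $P$ keep up, $T(r)=o(r/m(r))$.

Fix $\varepsilon\in(0,1/4]$ and define $r(t)$ by $m(r(t))=\varepsilon\,m(L(t))$. Then $r(t)$ is nondecreasing and tends to infinity. By concavity, $r(t)\le\varepsilon L(t)$. For $t\ge t_0$ with $t_0$ large, $r=r(t)$ and $0\le z\le2L(t)$,

$$\tau(z+r)-\tau(z)\ge\frac r{1+m(3L(t))}\ge\frac r{1+3m(r)/\varepsilon}\ge2C_0T(r). \tag{12}$$

Set $t_{k+1}=t_k+T(r(t_k))$, so that $t_k\to\infty$. A subscript $k$ denotes the value at time $t_k$.

Suppose $w_k>2r_k$ for every $k$. Then (11) and (12) give $\tau(L_k)\ge2C_0(t_k-t_0)$. This contradicts (10), because $L_k\le\ell_k$. So $w_k\le3r_k$ for some $k$.

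We show that this inequality propagates. If $w_k\le3r_k$, then $\ell_k\le2L_k$. So (10), and (12) with $z=\ell_k$, give $\ell_{k+1}\le\ell_k+r_k$. In particular $w\le4r_k$ on $[t_k,t_{k+1}]$. There are two cases:

- If $w_k\le2r_k$, then $w_{k+1}\le w_k+r_k\le3r_k$.
- If $w_k>2r_k$, then (11) gives $w_{k+1}\le w_k\le3r_k$.

In both cases $w_{k+1}\le3r_{k+1}$.

Thus $w(t)\le4r(t)$ for all large $t$, and so $m(w(t))\le4\varepsilon\,m(\ell(t))$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

Keep the hypotheses of Lemma 14, let $\Omega$ be given by (8), and fix $R$. Put

$$E_R(t)=\{x\in(g(t),h(t)):(t,x)\notin\Omega_R\}.$$

For large $t$, we have $(t,x)\in\Omega_R$ whenever $Y(t-R)+R\le x\le X(t-R)-R$. By (10),

$$|E_R(t)|\le C_0R\,m(\ell(t))+w(t-R)+2R .$$

Subadditivity, the relation $m(s)=o(s)$ and Lemma 14 now give

$$m(|E_R(t)|)=o\big(m(\ell(t))\big). \tag{13}$$

### Proof of Theorem 3(ii)

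Take $P=S$. By (9),

$$\Big|h'-\sum_i\mu_iu_i^*m_i(\ell)\Big|\le C\,m(\ell)\sup_{\Omega_R}|u-u^*|+C\,m(|E_R(t)|).$$

Divide by $m(\ell)$. Let $t\to\infty$ and use (13). Then let $R\to\infty$ and use Proposition 13(b). The proof for $-g'$ is the same. ∎

### Proof of Theorem 3(iii)

Take $P=\{i\}$, and let $j$ be the lagging species. Since $n=2$, we have $m(s)\le s$, and so $\tau(r)\ge\log(1+r)$. Hence $J_j$ has a finite first moment. Its contribution to the front speeds is therefore bounded, and $m_i\sim m$.

By (9) and Lemma 14, for large $t$,

$$h',\,-g'\ge\mu_i\delta\big(m_i(\ell)-m_i(w)\big)\ge\tfrac12\mu_i\delta\,m(\ell).$$

Together with (10), this gives $c_*>0$ such that, for large $t$,

$$h(t),\,-g(t)\ge c_*\ell(t),\qquad\tau(\ell(t))\ge c_*t. \tag{14}$$

Fix $0<\varepsilon<c_*/4$. We claim that

$$\sup_{|x|\ge\varepsilon\ell(t)}u_j(t,x)\to0. \tag{15}$$

For $N\ge1$, put $\tau_N(r)=\int_0^r(N+m(s))^{-1}ds$. This function is concave, subadditive and at most $\tau$. For fixed $N$, $\tau_N(r)\sim\tau(r)$ as $r\to\infty$. For fixed $r$, $\tau_N(r)\to0$ as $N\to\infty$.

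Fix $A>6K/(\varepsilon c_*)$. By dominated convergence, we can choose $N$ with $\int J_j(x)e^{A\tau_N(|x|)}dx\le2$. Let

$$y(t)=\sup_xe^{A\tau_N(|x|)}u_j(t,x).$$

Subadditivity and $\partial_tu_j\le KJ_j*u_j+Ku_j$ give $y(t)\le y(0)+3K\int_0^ty$. Hence

$$u_j(t,x)\le y(0)\,e^{3Kt-A\tau_N(|x|)} .$$

For $|x|\ge\varepsilon\ell(t)$ and large $t$, concavity and (14) give $\tau_N(|x|)\ge\varepsilon c_*t/2$. This proves (15).

Now put $\Omega'=\Omega\cap\{|x|\ge\varepsilon\ell(t)\}$. The set $\Omega'_R$ contains every $(t,x)\in\Omega_R$ with $|x|\ge\varepsilon\ell(t)+R$. It is nonempty, since (13) and concavity give $|E_R(t)|=o(\ell(t))$. Its points satisfy $t\ge R$. By (15) and Proposition 13(a),

$$\sup_{\Omega'_R}|u_i-a_i/b_i|\to0\quad\text{as }R\to\infty .$$

For large $t$, the interval $|x|\le\varepsilon\ell+R$ has length at most $3\varepsilon\ell$, and its distance from both fronts is at least $c_*\ell/2$. The integral of $\Phi_i(h-x)$ over this interval is therefore at most

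$$3\varepsilon\ell\,\Phi_i(c_*\ell/2)\le6\varepsilon\,m(\ell)/c_* .$$

Consequently,

$$\Big|h'-\mu_i\frac{a_i}{b_i}m_i(\ell)\Big|\le C\,m(\ell)\Big(\sup_{\Omega'_R}\Big|u_i-\frac{a_i}{b_i}\Big|+\varepsilon\Big)+C\,m(|E_R(t)|)+C .$$

Divide by $m(\ell)$, and let $t\to\infty$, then $R\to\infty$, then $\varepsilon\to0$. The same argument applies to $-g'$. ∎

### Proof of Corollary 4

Let

$$m_0(r)=\frac{r^{2-\alpha}}{(\alpha-1)(2-\alpha)}\quad(\alpha<2),\qquad m_0(r)=\log r\quad(\alpha=2).$$

Then $m_i/m_0\to\lambda_i$ and $m_j/m_0\to\lambda_j$, where $\lambda_j=0$ in case (b). Hence $m(r)/r=O(r^{1-\alpha}\log r)$ and $\tau(r)=O(r^{\alpha-1})$. Species $i$ keeps up, since $\log(1/\chi_i(r))=O(\log r)$.

In case (a), $\log(1/\chi_j(r))=O(r^\beta)$, so $j$ keeps up. In case (b), $j$ lags. In both cases Theorem 3 gives $h'\sim-g'\sim\Theta\,m_0(\ell)$. Thus $\ell\sim2h$ and $h'\sim\Theta\,m_0(2h)$. Integration gives the stated formulas. ∎

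## 7. Theorem 2 fails for bistable competition

**Proposition 15.** *Consider (C) with $k_1,k_2>1$, and let $d_1,d_2$ be sufficiently small. For all kernels and all $\mu_i,h_0$, there are spreading solutions that do not converge pointwise to a constant.*

*Proof.* Put $\bar v_i=a_i/b_i$, and let $(i,j)$ range over $(1,2)$ and $(2,1)$. Since $k_1,k_2>1$, we can choose $0<\varepsilon<\frac12\min_i\bar v_i$ with

$$\rho_j:=c_j(\bar v_i-\varepsilon)-a_j>0 .$$

Choose $\eta\in(0,\varepsilon)$ with $c_i\eta<b_i\varepsilon/2$. Assume $d_i<b_i\varepsilon/2$ and $d_j\bar v_j<\eta\rho_j$. Then $d_i<a_i$, so every solution spreads by Theorem 1.

Take initial data with $u_i(0,\cdot)\le\bar v_i$. Then $u_i\le\bar v_i$ for all time, by the maximum principle. The closed sets

$$V_i=\{v:\ v_i\ge\bar v_i-\varepsilon,\ v_j\le\eta\},\qquad i=1,2,$$

are disjoint. Suppose $u(t,x)\in V_i$.

- If $u_i=\bar v_i-\varepsilon$, then $\partial_tu_i\ge u_i(b_i\varepsilon-c_i\eta-d_i)>0$.
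- If $u_j=\eta$, then $\partial_tu_j\le d_j\bar v_j-\eta\rho_j<0$.

So $u(\cdot,x)$ never leaves $V_i$. It remains to choose initial data with a value in $V_1$ at one point and a value in $V_2$ at another. ∎

## References

1. Y. Du, M. Wang, M. Zhao, *Two species nonlocal diffusion systems with free boundaries*, Discrete Contin. Dyn. Syst. 42 (2022); arXiv:1907.04542.
2. J.-F. Cao, Y. Du, F. Li, W.-T. Li, *The dynamics of a Fisher-KPP nonlocal diffusion model with free boundaries*, J. Funct. Anal. 277 (2019).
3. L. Li, M. Wang, *Dynamics of nonlocal diffusion problems with a free boundary and a fixed boundary*, arXiv:2105.13056.
4. Y. Du, W. Ni, L. Shi, *Long-time dynamics of a competition model with nonlocal diffusion and free boundaries: Vanishing and spreading of the invader*, arXiv:2403.19131.
5. Y. Du, W. Ni, L. Shi, *Long-time dynamics of a competition model with nonlocal diffusion and free boundaries: Chances of successful invasion*, arXiv:2403.19134.
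6. Y. Du, F. Li, M. Zhou, *Semi-wave and spreading speed of the nonlocal Fisher-KPP equation with free boundaries*, J. Math. Pures Appl. 154 (2021), 30–66.
7. Y. Du, W. Ni, *Rate of propagation for the Fisher-KPP equation with nonlocal diffusion and free boundaries*, J. Eur. Math. Soc. 27 (2025), 1267–1319.
8. Y. Du, W. Ni, *Exact rate of accelerated propagation in the Fisher-KPP equation with nonlocal diffusion and free boundaries*, Math. Ann. 389 (2024).
9. Y. Du, W. Ni, *Spreading speed for some cooperative systems with nonlocal diffusion and free boundaries, Part 1*, J. Differential Equations 308 (2022), 369–420.
10. W. Choi, T. Giletti, J.-S. Guo, *Persistence of species in a predator-prey system with climate change and either nonlocal or local dispersal*, arXiv:2105.01349.
11. B. S. Goh, *Global stability in many-species systems*, Amer. Naturalist 111 (1977).
12. A. Ducrot, T. Giletti, J.-S. Guo, M. Shimojo, *Asymptotic spreading speeds for a predator-prey system with two predators and one prey*, arXiv:2007.02568.
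13. V. Hutson, *A theorem on average Liapunov functions*, Monatsh. Math. 98 (1984).
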